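\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\mathrel{\triangleright}}
\newcommand{\tl}{\mathrel{\triangleleft}}
\newcommand{\fl}[1]{\langle #1\rangle}

\title{Dense extensions of involutive residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a totally ordered cyclic involutive residuated lattice with unit $t$, and let $f=\neg t$ and $z=f\cdot\neg(ff)$. We prove that $A$ embeds into a densely ordered algebra of the same kind if and only if $f$ is central and $z$ fixes the same elements from the left as from the right. The second condition does not follow from the first.

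If $A$ is commutative, we prove that the embedding can be chosen to preserve all existing joins and meets. Consequently, first-order involutive uninorm logic is strongly complete for its semantics on the real unit interval. Two steps of the proofs are phrased in terms of the involution that Raney's transforms induce on the join-continuous endofunctions of a complete chain.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an \emph{involutive chain}, that is, a totally ordered cyclic involutive residuated lattice, with unit $t$ and dualizing element $f=\neg t$. The \emph{densification problem} asks whether $A$ embeds into an involutive chain whose order is dense. For countable $A$, this amounts to asking for an embedding into an algebra on $[0,1]$. Problems of this form are the algebraic content of the standard completeness theorems of fuzzy logic. For first-order logics one looks for an embedding that is moreover \emph{complete}, meaning that it preserves all existing joins and meets.

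Without the involution, commutative chains can always be densified. This was proved in \cite{JM} when $t$ is the top element and in \cite{MM} in general; see \cite{CM} for first-order logics and \cite{BT,GH,MT} for algebraic proofs. In the non-commutative case, Wang and Zhao \cite{WZ} found an obstruction: in a dense chain, $xy\le t$ implies $yx\le t$. Wang \cite{W1} later argued that there is no other.

Less is known when the involution has to be preserved. Metcalfe and Montagna \cite{MM} left open the standard completeness of involutive uninorm logic $\mathsf{IUL}$, the logic of commutative involutive chains. Algebraic solutions exist for commutative chains in which $t$ is the top element \cite{EGGM} or $t=f$ \cite{Jenei2}. Wang \cite{W2} has published a long proof-theoretic argument for propositional $\mathsf{IUL}$; we do not use it, and we claim no priority for that statement. To our knowledge, the first-order problem and the non-commutative problem have remained open. We solve both.

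Two steps of our proofs use Santocanale's study of the quantale $\Q(L)$ of join-continuous endofunctions of a complete lattice $L$. For chains, his result reads as follows.

\begin{thm}[\cite{San}; see also \cite{EGHK}]
Let $L$ be a complete chain and let $o_L(x)=\bigvee_{s<x}s$. Then $\Q(L)$ is an involutive quantale. Its cyclic dualizing element is $o_L$ and its involution is given by Raney's transform of the right adjoint.
\end{thm}

We apply this theorem to the action of $A$ on its own completion. If the order is dense, then $o_L$ is the identity, and its cyclicity restricts the product of $A$. If there are gaps, then $o_L$ moves the upper end of each gap to its lower end, and the cyclic inequalities of $\Q(L)$ can express conditions on the products of an element to be inserted there. The first remark recovers the obstruction of Wang and Zhao. With an involution, however, a second obstruction appears, and we prove that there is no third.

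\begin{thm}
Let $A$ be an involutive chain and let $z=f\cdot\neg(ff)$. Then $A$ embeds into a dense involutive chain if and only if, for all $x\in A$,
\begin{enumerate}
\item[(C1)] $fx=xf$,
\item[(C2)] $zx=x$ if and only if $xz=x$.
\end{enumerate}
Condition \textup{(C2)} does not follow from \textup{(C1)}.
\end{thm}

Commutative chains satisfy both conditions. For them, there is a shorter construction with a stronger conclusion.

\begin{thm}
Every commutative involutive chain has a complete embedding into a dense commutative involutive chain.
\end{thm}

\begin{cor}
First-order involutive uninorm logic is strongly standard complete.
\end{cor}

Section~\ref{sec:def} collects definitions and elementary facts. In Section~\ref{sec:nec} we show that (C1) and (C2) are necessary, and in Section~\ref{sec:comm} we treat commutative chains. Sections~\ref{sec:out} and~\ref{sec:in}, which do not depend on Section~\ref{sec:comm}, prove that the two conditions are sufficient. The logical consequences are drawn in Section~\ref{sec:logic}.

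\section{Definitions and elementary results}\label{sec:def}

\paragraph{\bf Involutive chains.}
An \emph{involutive chain} is a totally ordered set $A$ with a monoid structure, whose unit is $t$, and an order-reversing involution $\neg$ such that, with $f:=\neg t$,
\begin{equation}\label{eq:inv}
xy\le f\quad\text{iff}\quad x\le\neg y .
\end{equation}
It follows that $xy\le f$ iff $yx\le f$, and that
\[
xy\le w\quad\text{iff}\quad x\le\neg(y\,\neg w)\quad\text{iff}\quad y\le\neg(\neg w\,x).
\]
Hence the product is residuated; in particular it is monotone and distributes over existing joins. An \emph{embedding} is an injective monotone monoid homomorphism that commutes with $\neg$. We set
\[
x':=\neg(xf),\qquad z:=ff' .
\]
Then $yx\le t$ iff $y\le x'$, while $xy\le t$ iff $y\le\neg(fx)$. Therefore (C1) is equivalent to
\begin{equation}\label{eq:rot}
xy\le t\quad\text{iff}\quad yx\le t .
\end{equation}
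Under (C1) we have $xx'\le t$ and $x'x\le t$; in particular $z\le t$.

A \emph{gap} is a pair $g<h$ with no element in between, and $h$ is its \emph{upper end}. A chain is \emph{dense} if it has no gaps. If $(g,h)$ is a gap, then $h^*:=\neg g$ is the upper end of the gap $(\neg h,\neg g)$. We have $h^{**}=h$ and
\begin{equation}\label{eq:gap}
x\ge h\quad\text{iff}\quad xh^*>f\quad\text{iff}\quad h^*x>f .
\end{equation}
An embedding \emph{fills} the gap if its codomain has an element strictly between $g$ and $h$.

\begin{lemma}\label{lem:iter}
Let $\mathcal K$ be a class of involutive chains closed under unions of increasing families. Suppose that each gap of each member is filled by an embedding into a member. Then each member embeds into a dense member. If the given embeddings are complete, so is the resulting one.
\end{lemma}
\begin{proof}
Fill the gaps of a member one at a time, taking unions at limit stages. Repeat this process $\omega$ times and take the union. Completeness survives unions, since any bound in a union already lies in some stage.
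\end{proof}

\paragraph{\bf Raney's transforms.}
Let $L$ be a complete chain. Raney's transform \cite{Raney} of $\varphi:L\to L$ is the map $x\mapsto\bigvee_{s<x}\varphi(s)$. The transform of the identity is $o_L$. For $\varphi\in\Q(L)$, the transform of the right adjoint of $\varphi$ is
\[
\varphi^\star(y)=\bigvee\{x\mid\varphi(x)<y\}.
\]
By \cite{San}, $\varphi^{\star\star}=\varphi$ and, for $\varphi,\psi\in\Q(L)$,
\begin{equation}\label{eq:star}
\varphi\le\psi\quad\text{iff}\quad\varphi\psi^\star\le o_L\quad\text{iff}\quad\psi^\star\varphi\le o_L .
\end{equation}
Thus $o_L$ is \emph{cyclic}: $\varphi\psi\le o_L$ iff $\psi\varphi\le o_L$. If $L$ is a complete involutive chain and $\lambda_a(x):=ax$, then $a\mapsto\lambda_a$ is an embedding of ordered monoids from $L$ to $\Q(L)$.

\smallskip
\paragraph{\bf Poles.}
Let $M$ be a monoid that contains $A$ as a submonoid. Call $P\subseteq M$ a \emph{pole} if, for all $a\in A$ and $u,v,u_1,v_1\in M$,
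\begin{enumerate}
\item[(P1)] $uv\in P$ iff $vu\in P$,
\item[(P2)] $a\in P$ iff $a\le f$,
\item[(P3)] if $ua\in P$ and $v\,\neg a\in P$, then $uv\in P$,
\item[(P4)] if $uu_1\in P$ and $vv_1\in P$, then $uv_1\in P$ or $vu_1\in P$.
\end{enumerate}
For $X\subseteq M$, let $X^\perp:=\{v\mid Xv\subseteq P\}$. We use the phase semantics of \cite{Yetter}. Under (P1), the sets $X=X^{\perp\perp}$ form a complete lattice, and a monoid for the product $(XY)^{\perp\perp}$, in which \eqref{eq:inv} holds with $\neg X=X^\perp$. The map $u\mapsto[u]:=\{u\}^{\perp\perp}$ is a monoid homomorphism, and each element is a join of elements $[u]$. We denote this algebra by $M_P$.

\begin{lemma}\label{lem:pole}
If $P$ is a pole, then $M_P$ is an involutive chain, $[a]=\{\neg a\}^\perp$ for $a\in A$, and $a\mapsto[a]$ is an embedding.
\end{lemma}
\begin{proof}
By (P4) the sets $\{u\}^\perp$ are totally ordered by inclusion. Hence so are their intersections, which are the elements of $M_P$. By (P2), $a\in\{\neg a\}^\perp$, so $[a]\subseteq\{\neg a\}^\perp$; the other inclusion is (P3). Thus $[\neg a]=[a]^\perp$. Finally, $[a]\subseteq[b]$ iff $a\,\neg b\in P$ iff $a\le b$.
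\end{proof}

Taking $M=A$ gives the Dedekind--MacNeille completion $\widehat A$. The embedding of $A$ into $\widehat A$ is complete, and the two chains have the same gaps.

\section{Cyclic elements of dense chains}\label{sec:nec}

\begin{lemma}\label{lem:viol}
Assume \textup{(C1)}. If $xz<x=zx$, then $(xz,x)$ is a gap. The same holds with the two sides exchanged.
\end{lemma}
\begin{proof}
Suppose that $xz<p<x$, and let $w:=(pf)'=\neg(pff)$. From $wpf\le t$ we get $wp\le f'$, so $xfw\cdot p\le xz<p$. Hence $xfw\le t$, that is, $xffw\le f$, or $xff\le pff$. Since $f$ is central,
\[
x=zzx=f'f'\,xff\le f'f'\,pff=zzp\le p,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:nec}
Every subalgebra of a dense involutive chain satisfies \textup{(C1)} and \textup{(C2)}.
\end{theorem}
\begin{proof}
It is enough to consider a complete dense chain $L$. Then $o_L$ is the identity $\lambda_t$. Since $o_L$ is cyclic, $\lambda_x\lambda_y\le\lambda_t$ iff $\lambda_y\lambda_x\le\lambda_t$. This is \eqref{eq:rot}, so (C1) holds. Lemma~\ref{lem:viol} then gives (C2).
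\end{proof}

\begin{example}\label{ex}
We construct a chain that satisfies (C1) but not (C2). On $S=\mathbb N\times\mathbb N\times\{-,+\}$, where $-<+$, define
\[
(m,n,\sigma)(m_1,n_1,\tau):=(m-n+l,\ n_1-m_1+l,\ \upsilon),\qquad l=\max(n,m_1).
\]
Here $\upsilon$ is $\sigma$, $\tau$ or $\min(\sigma,\tau)$, according as $n>m_1$, $n<m_1$ or $n=m_1$. To see that this product is associative, consider the semilattice $\mathbb Z\times\{-,+\}$ in which the larger integer wins and ties take the smaller sign. The map $(m,n,\sigma)\mapsto((m,\sigma),m-n)$ embeds $S$ into the semidirect product of this semilattice with $\mathbb Z$, acting by translation. The unit of $S$ is $(0,0,+)$.

Order $S$ first by the \emph{degree} $m-n$. Within one degree, put the negative elements below the positive ones, and let the former decrease and the latter increase with $n$. Set $\neg(m,n,\sigma):=(n,m,-\sigma)$. Then $XY\le(0,0,-)$ iff $X\le\neg Y$. Indeed, if the degrees of $X$ and $Y$ do not sum to $0$, then both sides are decided by the sign of the sum; otherwise both sides say that $\upsilon=-$.

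Now insert two elements $t<f$ between $(0,0,-)$ and $(0,0,+)$. Let $t$ be the unit, let $f$ act on $S$ as the identity from both sides, and set $ff:=(0,0,+)$ and $\neg t:=f$. The result is an involutive chain in which $f$ is central and $z=(0,0,-)$. For $h=(1,0,+)$ we have $zh=h$ but $hz=(1,0,-)$. By Theorem~\ref{thm:nec}, this chain has no dense extension.
\end{example}

\section{Raney's transforms and commutative chains}\label{sec:comm}

In this section $A$ is complete and commutative, $(g,h)$ is a gap, and $k:=h^*$. Recall that $f<hk$.

\begin{definition}
For $\alpha,\beta,\gamma,\delta\in A$, write $(\gamma,\delta)\preceq(\alpha,\beta)$ if
\[
\lambda_\delta\,\lambda_\alpha^\star\,\lambda_\gamma\,\lambda_\beta^\star\le o_A\quad\text{in }\Q(A).
\]
\end{definition}

By \eqref{eq:star} this says that $\lambda_\delta\lambda_\alpha^\star\lambda_\gamma\le\lambda_\beta$. Evaluating at $y$, it becomes
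\begin{equation}\label{eq:cross}
x\alpha<y\gamma\quad\text{implies}\quad x\delta\le y\beta\qquad(x,y\in A).
\end{equation}

\begin{lemma}\label{lem:calc}
The relation $(\gamma,\delta)\preceq(\alpha,\beta)$ is preserved by
\begin{enumerate}
\item[(i)] exchanging $\alpha$ with $\beta$, or $\gamma$ with $\delta$;
\item[(ii)] decreasing $\gamma$ or $\delta$;
\item[(iii)] multiplying one entry on each side by the same element.
\end{enumerate}
Moreover, $(t,t)\preceq(t,t)$ and $(h,k)\preceq(t,f)$.
\end{lemma}
\begin{proof}
Cyclicity of $o_A$ allows us to perform both exchanges at once, so it remains to exchange $\gamma$ and $\delta$ alone. Suppose that $x\alpha<y\delta$ and $y\beta<x\gamma$. Put $x_1=\neg(x\alpha)$ and $y_1=\neg(y\beta)$. Then $x_1\alpha\le\neg x<y_1\gamma$ and $y_1\beta\le\neg y<x_1\delta$, so \eqref{eq:cross} fails. This proves (i).

Item (ii) is clear. Replacing $y$ by a multiple of $y$ in \eqref{eq:cross} multiplies $\gamma$ and $\beta$ by a common factor, and (iii) follows by (i). Clearly $(t,t)\preceq(t,t)$. Finally, if $x<yh$, then $\neg x\,yh>f$, so $\neg x\,y\ge k$ by \eqref{eq:gap}. Hence $xk\le x\,\neg x\,y\le yf$.
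\end{proof}

We shall apply (iii) to formal monomials, as follows. Suppose that we strike out of $\gamma,\delta,\alpha,\beta$ the four entries of a valid instance of $\preceq$, possibly the trivial instance $(t,t)\preceq(t,t)$. If the letters left on the two sides form the same multiset, then $(\gamma,\delta)\preceq(\alpha,\beta)$.

As in \cite{BT,GH}, we extend $A$ by monomials in new variables. In the next lemma, $r_w$ will be the least element of $A$ above the monomial $w$.

\begin{lemma}\label{lem:weights}
Let $(W,+,0)$ be a commutative monoid and let $r:W\to A$ satisfy
\begin{enumerate}
\item[(a)] $r_0=t$ and $r_{w_1+w_2}\le r_{w_1}r_{w_2}$ for all $w_1,w_2$;
\item[(b)] $(r_{w_3},r_{w_4})\preceq(r_{w_1},r_{w_2})$ whenever $w_1+w_2=w_3+w_4$;
\item[(c)] $r_p=k$ and $r_{p+q}<k\,r_q$ for some $p,q\in W$.
\end{enumerate}
Then a complete embedding into a commutative involutive chain fills $(g,h)$.
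\end{lemma}
\begin{proof}
Let $M=A\times W$ and $P=\{(x,w)\mid xr_w\le f\}$. Conditions (P1) and (P2) are clear, and (P3) follows from (a). For (P4), let
\[
u=(x,w_1),\quad u_1=(a,w_2),\quad v=(y,w_3),\quad v_1=(b,w_4).
\]
Suppose that $uu_1,vv_1\in P$ and $vu_1\notin P$. Then $xr_{w_1+w_2}\le\neg a<yr_{w_3+w_2}$. By (b) and \eqref{eq:cross}, $xr_{w_1+w_4}\le yr_{w_3+w_4}\le\neg b$. So $uv_1\in P$.

By Lemma~\ref{lem:pole}, $[a]=\{(x,w)\mid xr_w\le a\}$. Thus the embedding preserves all meets and, by negation, all joins. The element $u=(t,p)$ belongs to $[k]$ and not to $[\neg h]$. By (c), $(\neg r_{p+q},q)$ belongs to $\{u\}^\perp$ and not to $\{k\}^\perp$. Hence $[\neg h]<[u]<[k]$, and $\neg[u]$ lies between $[g]$ and $[h]$.
\end{proof}

For $n\ge1$, consider the condition
\begin{equation*}\tag{$R_n$}
(h^n,k^n)\preceq(f^i,f^{n-i})\quad\text{for all }0\le i\le n .
\end{equation*}
By Lemma~\ref{lem:calc}, $(R_1)$ holds. If $(R_n)$ always holds, we shall adjoin two variables whose product behaves like $f$. If not, the first failure produces an element $c$ to which we can adjoin an $n$-th root.

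\begin{lemma}\label{lem:root}
Let $n$ be least such that $(R_n)$ fails. Then there is $c<k^n$ with $(k^j,k^{n-j})\preceq(t,c)$ for all $0<j<n$.
\end{lemma}
\begin{proof}
We have $n\ge2$, and there are $b$, $d$ and $i$ such that
\begin{equation}\label{eq:fail}
bf^i<dh^n,\qquad df^{n-i}<bk^n .
\end{equation}
By Lemma~\ref{lem:calc}(i) we may assume that $i\ge1$. Let $0<j<n$ and write $i=i_1+i_2$ with $0\le i_1\le j$ and $0\le i_2\le n-j$. We claim that
\begin{equation}\label{eq:tie}
bf^{i_2}k^j=df^{j-i_1}h^{n-j}.
\end{equation}
The inequality $\le$ follows from $(R_j)$ applied to $(bf^{i_2})f^{i_1}<(dh^{n-j})h^j$. The inequality $\ge$ follows from $(R_{n-j})$ applied to $(df^{j-i_1})f^{n-j-i_2}<(bk^j)k^{n-j}$.

Put $u:=bf^{i-1}$. For $j=i_1=1$, \eqref{eq:tie} reads $uk=dh^{n-1}$, so $uf<dh^n=uhk$. Thus $u'uhk>f$. By \eqref{eq:gap} and $u'u\le t$, we obtain
\[
u'uk=k .
\]
Moreover $df^{n-1}<uk^n$. Otherwise, multiplying by $bu'$ would give $bk^n\le df^{n-i}uu'\le df^{n-i}$, against \eqref{eq:fail}. So \eqref{eq:fail} holds with $u$ and $1$ in place of $b$ and $i$. Consequently, \eqref{eq:tie} yields
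\[
uk^j=df^{j-1}h^{n-j}\qquad(0<j<n).
\]
Let $c:=u'df^{n-1}$. Then $uc\le df^{n-1}<uk^n$, so $c<k^n$. If $x<yk^j$, then $xh^j\le yf^j$ by $(R_j)$, and therefore
\[
xk^{n-j}=xu'uk^{n-j}=xu'df^{n-j-1}h^j\le yu'df^{n-1}=yc .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:comm}
Every commutative involutive chain has a complete embedding into a dense commutative involutive chain.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:iter}, and after passing to the completion, it suffices to find $W$ and $r$ as in Lemma~\ref{lem:weights}.

Suppose first that $(R_n)$ holds for all $n$. Take $W=\mathbb N^2$ and
\[
r_{(m,n)}:=f^lh^{m-l}k^{n-l},\qquad l=\min(m,n).
\]
Since $f<hk$, (a) holds, and so does (c) with $p=(0,1)$ and $q=(1,0)$. In (b), the monomials $r_{w_1}r_{w_2}$ and $r_{w_3}r_{w_4}$ differ only in that $j\ge0$ letters $f$ in one of them are replaced by $h^jk^j$ in the other. If these letters $f$ occur in $r_{w_3}r_{w_4}$, raise each of them to $hk$ and use Lemma~\ref{lem:calc}(ii). Otherwise, since no $r_w$ contains both $h$ and $k$, one of $r_{w_3},r_{w_4}$ contains $h^j$ and the other contains $k^j$. We then strike out an instance of $(R_j)$.

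Suppose now that some $(R_n)$ fails, and take $n$ and $c$ from Lemma~\ref{lem:root}. Let $W=\mathbb N$ and
\[
r_{mn+j}:=c^mk^j\qquad(0\le j<n).
\]
Since $c<k^n$, (a) holds, and so does (c) with $p=1$ and $q=n-1$. In (b), let $j_1,\dots,j_4$ be the residues of $w_1,\dots,w_4$ modulo $n$. There are three cases.
\begin{itemize}
\item If $j_3+j_4=j_1+j_2$, the two monomials coincide.
\item If $j_3+j_4=j_1+j_2-n$, then $r_{w_3}r_{w_4}$ has one extra letter $c$, which we raise to $k^n$.
\item If $j_3+j_4=j_1+j_2+n$, then $r_{w_1}r_{w_2}$ has one extra letter $c$. Also $j_3>0$ and $n-j_3\le j_4$, so we can strike out $(k^{j_3},k^{n-j_3})\preceq(t,c)$.\qedhere
\end{itemize}
\end{proof}

\section{Gaps that are not fixed by $z$}\label{sec:out}

In this section and the next, $A$ is any involutive chain satisfying (C1) and (C2). By (C2), the set
\[
Z:=\{x\mid zx=x\}=\{x\mid xz=x\}
\]
is a two-sided ideal of the monoid $A$. Write $a\tr x$ if $a'ax=x$, and $x\tl a$ if $xaa'=x$. Thus $x\in Z$ iff $f\tr x$ iff $x\tl f$. Every statement below has a mirror image, obtained by reversing products, which we use freely.

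\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item[(i)] $a\tr x$ iff $bax\ge x$ for some $b$ with $ba\le t$.
\item[(ii)] $ab\tr x$ iff $b\tr x$ and $a\tr bx$.
\item[(iii)] $a\tr x$ implies $a\tr xb$. The converse holds if $x\tl b$.
\item[(iv)] If $a\tr x$, then $y<ax$ iff $a'y<x$. In particular, $y<x$ implies $ay<ax$.
\item[(v)] If $a\tr x$, $b\le a$ and $bx=ax$, then $b\tr x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $b\le a'$, so $x\le bax\le a'ax\le x$. For (ii), let $cab\le t$ and $cabx=x$. Then $ca$ witnesses $b\tr x$, and $bc$ witnesses $a\tr bx$, because $bca\le t$ by \eqref{eq:rot}. Conversely, $b'a'$ witnesses $ab\tr x$. Item (iii) is clear. In (iv), $y\ge ax$ gives $a'y\ge x$, and $a'y\ge x$ gives $y\ge aa'y\ge ax$. In (v), $a'$ is a witness.
\end{proof}

Let $N$ be the set of upper ends of gaps that lie outside $Z$.

\begin{lemma}\label{lem:N}
Let $h\in N$. Then $h^*\in N$ and $fhh^*=ff$. If $a\tr h$, then $ah\in N$.
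\end{lemma}
\begin{proof}
By \eqref{eq:gap}, $h\in Z$ iff $zhh^*>f$ iff $h^*zh>f$ iff $h^*\in Z$. Hence $h^*\in N$ and $f'fhh^*\le f$. The latter says that $fhh^*\le ff$, and the reverse inequality follows from $hh^*>f$.

Let $a\tr h$ and let $g$ be the predecessor of $h$. By Lemma~\ref{lem:loc}(iv), $y<ah$ iff $a'y\le g$, and there is a largest such $y$. So $ah$ is an upper end. Finally, $ahz=ah$ would give $hz=h$.
\end{proof}

Form a chain $L\supseteq A$ by inserting a \emph{new} element $h^\circ$ immediately below each $h\in N$, in the manner of \cite{JM,EGGM}. The elements of $A$ are called \emph{old}. Set $\neg h^\circ:=(h^*)^\circ$, and extend the product of $A$ to a left action on $L$ by
\[
a*h^\circ:=\begin{cases}(ah)^\circ&\text{if }a\tr h,\\ ah&\text{otherwise.}\end{cases}
\]
Define $h^\circ*a$ symmetrically. By Lemma~\ref{lem:loc}(ii) and (iii), these are commuting actions of the monoid $A$. By (iv) and (v), they are monotone in each argument.

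\begin{lemma}\label{lem:rotate}
For $X,Y\in L$ and $a,b\in A$,
\[
a*Y*b\le\neg X\quad\text{iff}\quad b*X*a\le\neg Y .
\]
\end{lemma}
\begin{proof}
It suffices to show that $a*Y\le\neg X$ implies $X*a\le\neg Y$. Indeed, the mirror image of this implication is its converse, and the lemma follows by applying the equivalence twice.

For old $x$, we have $h^\circ\le x$ iff $h\le x$, and $x\le\neg h^\circ$ iff $x\le\neg h$. This settles the cases in which $X$ or $Y$ is old. So let $Y=h_1^\circ$ and $X=h_2^\circ$. If $h_2ah_1\le f$, then $X*a\le h_2a\le\neg h_1<\neg Y$.

Otherwise $ah_1\ge h_2^*$ and $h_2a\ge h_1^*$. The hypothesis then forces $ah_1=h_2^*$ and $a\tr h_1$. If $g_1$ is the predecessor of $h_1$, then $ag_1<h_2^*$, so $h_2ag_1\le f$. Hence $h_2a=h_1^*$. Moreover $h_2aa'h_2^*=h_2ah_1>f$, so $h_2\tl a$ by \eqref{eq:gap}. Thus $X*a=\neg Y$.
\end{proof}

Let $M$ be the free product of the monoid $A$ with the free monoid on the new elements. Let $u\mapsto\bar u$ be the homomorphism $M\to A$ that fixes $A$ and sends $h^\circ$ to $h$. Two occurrences $X,Y$ of new letters \emph{match} in $w\in M$ if, when $w$ is read cyclically as $XuYv$,
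\[
\bar u*Y*\bar v\le\neg X .
\]
By Lemma~\ref{lem:rotate}, this relation is symmetric in the two occurrences. Define
\[
P:=\{w\in M\mid \bar w\le f\text{, or two occurrences match in }w\}.
\]
Conditions (P1) and (P2) are clear. Monotonicity of the actions shows that
\begin{equation}\label{eq:mono}
ua\in P\ \text{ and }\ \bar v\le a\quad\text{imply}\quad uv\in P\qquad(a\in A).
\end{equation}

\begin{lemma}\label{lem:short}
Let $a\in A$, $ua\in P$ and $\bar ua>f$. Then there are $b,d\in A$ and $h\in N$ such that $\bar u=b\,hh^*d$ and such that $c:=bfd$ satisfies $c\le\neg a$ and $u\,\neg c\in P$.
\end{lemma}
\begin{proof}
Write $u=u_1Xu_2Yu_3$, where $X=h^\circ$ and $Y$ match in $ua$. Let $Y_1=\bar u_2*Y$ and $m=\bar u_3a\bar u_1$. Then $Y_1*m\le\neg X$, while $Y_1*m\not\le\neg h$ because $\bar ua>f$. So $Y_1*m=\neg X$. It follows that $Y_1=h_1^\circ$ is new, $h_1\tl m$ and $h_1m=h^*$. Hence $h_1=h^*m'$ and $Y_1=Y_1*mm'=\neg X*m'$.

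Take $b=\bar u_1$ and $d=m'\bar u_3$, so that $\bar u=b\,hh^*d$. Since $f$ is central, for each $e\in A$,
\[
ce\le f\quad\text{iff}\quad m'\,\bar u_3e\bar u_1\le t .
\]
The right side holds for $e=a$, so $c\le\neg a$. The left side holds for $e=\neg c$. For this $e$ we therefore get $Y_1*\bar u_3e\bar u_1=\neg X*m'\bar u_3e\bar u_1\le\neg X$. That is, $X$ and $Y$ match in $u\,\neg c$.
\end{proof}

\begin{lemma}
The set $P$ is a pole.
\end{lemma}
\begin{proof}
For (P3), let $ua\in P$ and $v\,\neg a\in P$. If $\bar v\le a$ or $\bar u\le\neg a$, use \eqref{eq:mono}. Otherwise Lemma~\ref{lem:short} applies to both words. It gives $c_1=b_1fd_1\le\neg a$ with $u\,\neg c_1\in P$. It also gives $\bar v=b_2hh^*d_2$ with $h\in N$ and $c_2=b_2fd_2\le a$. Since $f$ is central and $fhh^*=ff$,
\[
c_1\bar v=c_1c_2\le\neg a\cdot a\le f .
\]
So $\bar v\le\neg c_1$, and $uv\in P$ by \eqref{eq:mono}.

For (P4), let $\mu(u)\in L$ be the least among $\bar u$ and the elements $\bar p*Y*\bar q$, where $u=pYq$ and $Y$ is a new letter. Thus $\mu(u)$ is $\bar u$ or $\bar u^\circ$. Call a pair $(u,w)$ \emph{right-witnessed} if $\bar u\bar w\le f$, or if two occurrences match in $uw$ and at least one of them lies in $w$. Define \emph{left-witnessed} symmetrically. We claim that
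\[
\text{if $(u,w)$ is right-witnessed and $\mu(v)\le\mu(u)$, then $vw\in P$.}
\]
We have $\bar v\le\bar u$, so the claim is clear unless the matching occurrences lie one in each word. In that case $w=w_1Xw_2$, with $X$ new, and
\[
\bar w_2*\mu(v)*\bar w_1\le\bar w_2*\mu(u)*\bar w_1\le\neg X .
\]
If $\mu(v)$ is new, then $X$ matches an occurrence in $v$. If $\mu(v)$ is old, then $\bar v\bar w\le f$. This proves the claim.

Now let $uu_1,vv_1\in P$. If $(u,u_1)$ and $(v,v_1)$ are both right-witnessed, compare $\mu(u)$ with $\mu(v)$ and apply the claim. If both are left-witnessed, apply its mirror image. Otherwise we may assume that two occurrences inside $u_1$ match in $uu_1$, and that two occurrences inside $v$ match in $vv_1$. Then $u_1\bar u\in P$ and $v\bar v_1\in P$. If $\bar u\bar v_1\le f$, then $uv_1\in P$. If not, then $\neg\bar u\le\bar v_1$, so $v\,\neg\bar u\in P$ by \eqref{eq:mono}. Hence $vu_1\in P$ by (P3).
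\end{proof}

\begin{proposition}\label{prop:out}
The chain $M_P$ satisfies \textup{(C1)} and \textup{(C2)}, and it fills every gap whose upper end is in $N$.
\end{proposition}
\begin{proof}
Let $(g,h)$ be such a gap. The words $h^\circ\,\neg h$ and $h^\circ(h^*)^\circ$ are in $P$, while $h^\circ h^*$ and $h\,(h^*)^\circ$ are not. Hence $[g]<[h^\circ]<[h]$.

Next, consider a word $w=w_1fw_2$ with $\bar w>f$. Suppose that $X$ and $Y=h^\circ$ match in $w$, read cyclically as $XuYv$. Then $\bar u*Y*\bar v$ is new, since otherwise $\bar w\le f$. So $\bar u\tr h$ and $h\tl\bar v$. One of $\bar u,\bar v$ is a multiple of the central element $f$. By Lemma~\ref{lem:loc}(ii), $f\tr h$ or $h\tl f$, which contradicts $h\notin Z$.

Thus a word with a factor $f$ is in $P$ iff its image in $A$ is at most $f$. It follows that $[fu]=[f\bar u]=[uf]$ for all $u\in M$. Taking joins gives (C1).

Suppose that (C2) fails at $X\in M_P$, say $Xz<X=zX$. By Lemma~\ref{lem:viol}, $X$ is an upper end. But $X=zX$ is a join of elements $[zu]=[z\bar u]$, so it equals one of them. Then (C2) fails in $A$, a contradiction.
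\end{proof}

\section{Gaps that are fixed by $z$}\label{sec:in}

On the ideal $Z$ the element $f$ is invertible. We shall see that the upper ends in $Z$ lie in inverse subsemigroups of $A$, and we fill the gaps by adding two copies of such a subsemigroup. For commutative chains with $t=f$, this is close to Jenei's decomposition into layers of groups \cite{Jenei1,Jenei2}.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item[(i)] If $x\in Z$, then $f'x=xf'$.
\item[(ii)] If $u\in Z$, $u>t$ and $uaa'\le t$, then $ua=a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), $f'x=f'xff'=zxf'=xf'$. For (ii), we have $a\,\neg a\,f'\le ff'\le t$, so $\neg a\,f'\le a'$. Hence $ua\,\neg a\,f'\le t$. Multiplying by $f$ and using $ua\,\neg a\in Z$, we get $ua\,\neg a\le f$. So $ua\le a$, and the reverse inequality is clear.
\end{proof}

Let $J^-$ be the set of $x\in Z$ such that $xbx=x$ for some $b$ with $xb\le t$. Define $J^+$ in the same way, with $xb>t$.

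\begin{lemma}\label{lem:cover}
Every upper end $h\in Z$ belongs to $J^-$ or to $J^+$.
\end{lemma}
\begin{proof}
If $hh'h=h$, then $h\in J^-$. Otherwise $hh'h<h$, so $hh'hh^*\le f$. Rotating, we get $hh^*h\le\neg h'=hf$, and equality holds because $h^*h>f$. Let $b=h^*f'$. By Lemma~\ref{lem:Z}(i), $hbh=hh^*hf'=hz=h$. Also $hbf=hh^*>f$, so $hb>t$.
\end{proof}

Let $J$ be one of $J^-$ and $J^+$. For $x\in J$ and $b$ as in the definition, put
\[
x^{-1}:=bxb,\qquad \ell(x):=xx^{-1},\qquad r(x):=x^{-1}x .
\]
Then $xx^{-1}x=x$ and $x^{-1}xx^{-1}=x^{-1}$. We call the idempotents $\ell(x)$ and $r(x)$ the \emph{identities} of $J$. By \eqref{eq:rot}, they are all $\le t$ if $J=J^-$, and all $>t$ if $J=J^+$. The product of two identities is therefore their minimum in the first case and their maximum in the second. In particular, identities commute.

If $y_1,y_2$ are two values of $x^{-1}$, then commuting identities gives $y_1=y_2xy_1=y_2$. So $x^{-1}$ is well defined. Direct substitution, together with \eqref{eq:rot}, shows the following.
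\begin{itemize}
\item $J$ is closed under inverses and products, and $(xy)^{-1}=y^{-1}x^{-1}$.
\item If $x\in J$ and $a\tr x$, then $ax\in J$, $(ax)^{-1}=x^{-1}a'$ and $r(ax)=r(x)$.
\end{itemize}

\begin{lemma}\label{lem:K}
Let $u$ be an identity and let $x,w\in J$.
\begin{enumerate}
\item[(i)] For $d\le t$, $ud=u$ iff $du=u$.
\item[(ii)] If $x\tr w$, then $r(x)w=w$.
\item[(iii)] If $r(x)w=w$ and $r(x)\ne\ell(w)$, then $x\tr w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $ud=u$. If $u\le t$, then $u\le d$, so $du\ge uu=u$. If $u>t$, then $du>t$ by \eqref{eq:rot}, so $du=duu\ge u$. In both cases also $du\le u$.

(ii) We must show that $r(x)\ell(w)=\ell(w)$. The alternative is $r(x)\ell(w)=r(x)$. Then $x\ell(w)=x$, so
\[
\ell(w)=x'x\ell(w)=x'x=x'xr(x)=\ell(w)r(x),
\]
and the conclusion holds again.

(iii) If $J=J^-$, then $x^{-1}$ is a witness. If $J=J^+$, put $u=r(x)$ and $v=\ell(w)$, so that $u<v$. If $vu'\le t$, then $vuu'\le t$, and Lemma~\ref{lem:Z}(ii) gives the false equality $vu=u$. So $u'v>t$, and $u'v=u'vv\ge v$. Therefore $u'x^{-1}$ witnesses $x\tr w$.
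\end{proof}

\paragraph{\bf The order.}
For $x\in J$, set
\[
\tilde x:=fx^{-1},\qquad x^\dagger:=\neg\tilde x=(x^{-1})' .
\]
The map $x\mapsto\tilde x$ is an involution of $J$ that exchanges $\ell$ and $r$. Form a chain $B\supseteq A$ by inserting, for each $x\in J$, a new element $x^\downarrow$ immediately below $x$ and a new element $x^\uparrow$ immediately above $x^\dagger$. Formally, these are $(x,-1)$ and $(x^\dagger,1)$ in the lexicographic product $A\times\{-1,0,1\}$, where $A$ is identified with $A\times\{0\}$. Setting $\neg x^\downarrow:=\tilde x^\uparrow$ extends $\neg$ to an order-reversing involution of $B$.

If $J=J^-$, then $x\le x^\dagger$, so $x^\downarrow<x^\uparrow$. If $J=J^+$, then $x^\dagger<x$, so $x^\uparrow<x^\downarrow$. In either case, let $\fl{x,0}<\fl{x,1}$ denote these two elements, and call $i$ the \emph{flag} of $\fl{x,i}$. Then $\neg\fl{x,i}=\fl{\tilde x,1-i}$. We need two further facts:
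\begin{gather}
r(x)=r(y)\ \text{ and }\ x<y\quad\text{imply}\quad\fl{x,1}<\fl{y,0};\label{eq:lex}\\
\fl{fu,0}<f<\fl{fu,1}\quad\text{for every identity }u.\label{eq:mid}
\end{gather}
In \eqref{eq:lex} we have $x=xy^{-1}y$ and $y=yx^{-1}x$, which forces $xy^{-1}\le t<yx^{-1}$. That is, $x\le y^\dagger$ and $x^\dagger<y$, and \eqref{eq:lex} follows in both cases. For \eqref{eq:mid}, note that $(fu)^\dagger=\neg u$. If $u\le t$, then $fu\le f\le\neg u$; if $u>t$, then $\neg u<f<fu$.

\smallskip
\paragraph{\bf The product.}
Put $\bar X:=x$ if $X=\fl{x,i}$, and $\bar X:=X$ if $X\in A$. For $w\in J$, extend our notation to new elements by
\[
\fl{x,i}\tr w\ \text{ iff }\ r(x)w=w,\qquad w\tl\fl{x,i}\ \text{ iff }\ w\ell(x)=w .
\]
In a product $XY$, say that the flag of $Y$ \emph{passes} if $Y$ is new and $X\tr\bar Y$. The flag of $X$ passes if $X$ is new and $\bar X\tl Y$. Define
\[
XY:=\begin{cases}\bar X\bar Y&\text{if no flag passes,}\\ \fl{\bar X\bar Y,i}&\text{if $i$ is the least flag that passes.}\end{cases}
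\]
If both factors are new, then at least one flag passes, and both pass exactly when $r(\bar X)=\ell(\bar Y)$. Clearly $t$ is a unit.

\begin{lemma}
The product of $B$ is associative.
\end{lemma}
\begin{proof}
Write $x=\bar X$ and $y=\bar Y$. We first show that, for $w\in J$,
\begin{equation}\label{eq:T}
XY\tr w\quad\text{iff}\quad Y\tr w\ \text{ and }\ X\tr yw .
\end{equation}
There are five cases.

\emph{Both factors are old.} This is Lemma~\ref{lem:loc}(ii).

\emph{Both are new.} The left side says that $y^{-1}r(x)yw=w$. As identities commute, this is equivalent to $r(y)w=w$ together with $r(x)yw=yw$.

\emph{$X$ is old and $XY$ is new.} Then $x\tr y$, so $r(xy)=r(y)$, and $x\tr yw$ always holds.

\emph{$Y$ is old and $XY$ is new.} Then $x\tl y$, so $r(xy)=y'r(x)y$, and $yy'r(x)=r(x)$ by Lemma~\ref{lem:K}(i). If $y'r(x)yw=w$, then multiplying by $y$ gives $r(x)yw=yw$, and hence $y'yw=w$. The converse is clear.

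\emph{One factor is new and $XY$ is old.} By Lemma~\ref{lem:loc}(ii), the left side says that $y\tr w$ and $x\tr yw$. By Lemma~\ref{lem:K}(ii), this implies the right side. Assume now the right side. By Lemma~\ref{lem:K}(iii), the left side follows unless $Y$ is new and $r(y)=\ell(w)$, or $X$ is new and $r(x)=\ell(yw)$. In the first situation $y=yww^{-1}$, so $x\tr yw$ gives $x\tr y$. In the second, $r(x)=y\ell(w)y'$, and $\ell(w)y'y=\ell(w)$ by Lemma~\ref{lem:K}(i); so $r(x)yy'=r(x)$ and $x\tl y$. Either way $XY$ would be new. This proves \eqref{eq:T}.

Now compare $(X_1X_2)X_3$ with $X_1(X_2X_3)$. By \eqref{eq:T} and its mirror image, the flags of $X_3$ and of $X_1$ reach the final product in one bracketing iff they do in the other. If $\bar X_2\tl X_3$, then $\bar X_2$ and $\bar X_2\bar X_3$ are right multiples of each other, so $X_1\tr\bar X_2$ iff $X_1\tr\bar X_2\bar X_3$. By this remark and its mirror image, in either bracketing the flag of $X_2$ reaches the final product iff $X_1\tr\bar X_2$ and $\bar X_2\tl X_3$.
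\end{proof}

\begin{lemma}
For all $X,Y\in B$, $XY\le f$ iff $X\le\neg Y$.
\end{lemma}
\begin{proof}
If both elements are old, there is nothing to prove. Since $X\le\neg Y$ iff $Y\le\neg X$, the following cases and their mirror images cover the rest.

\emph{Case 1: $X=x^\downarrow$ and $Y=a$ is old.} Both sides are equivalent to $xa\le f$.

\emph{Case 2: $X=x^\uparrow$ and $Y=a$ is old.} The right side says that $a<\tilde x$.

Suppose first that $x\tl a$. Then $XY=(xa)^\uparrow$, and this is at most $f$ iff $t<\widetilde{xa}=a'\tilde x$. If $a\ge\tilde x$, then $a'\tilde x\le t$. Conversely, $aa'\tilde x=\tilde x$ by Lemma~\ref{lem:K}(i), so $a'\tilde x\le t$ gives $\tilde x\le a$.

Suppose next that $x\tl a$ fails, so that $XY=xa$. Note that $x\tilde x=f\ell(x)$.

Let $J=J^-$. If $a<\tilde x$, then $xa\le f\ell(x)\le f$. If instead $a\ge\tilde x$ and $xa\le f$, then $a\cdot f'x\le t$ by \eqref{eq:rot}, and $xa\cdot f'x\ge x$. This would give $x\tl a$.

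Let $J=J^+$. If $a\ge\tilde x$, then $xa\ge f\ell(x)>f$. For the converse, put $u=r(x)$. If $uaa'>t$, then $uaa'=u\cdot uaa'\ge u$, which would give $x\tl a$. So $ua=a$ by Lemma~\ref{lem:Z}(ii). Thus $xa>f$ implies $a=x^{-1}xa\ge\tilde x$.

\emph{Case 3: $X=\fl{x,i}$, $Y=\fl{y,j}$ and $r(x)=\ell(y)$.} Here $r(xy)=r(y)$ and $\tilde yy=fr(y)$. By \eqref{eq:lex} and \eqref{eq:mid}, $XY\le f$ iff either $xy<\tilde yy$, or $xy=\tilde yy$ and $\min(i,j)=0$. Since $r(x)=r(\tilde y)=\ell(y)$, we may cancel $y$. By \eqref{eq:lex}, the condition then says that $\fl{x,i}\le\fl{\tilde y,1-j}=\neg Y$.

\emph{Case 4: $X=\fl{x,i}$, $Y=\fl{y,j}$, $r(x)\ne\ell(y)$ and $r(x)y=y$.} By Lemma~\ref{lem:K}(iii), $x\tr y$, so $XY=xY$. We claim that $x^\dagger Y=xY$ as well. On the one hand, $x^\dagger y=x^\dagger x^{-1}xy\le xy$. On the other hand, $xx'x\,x^{-1}\le t$ by \eqref{eq:rot}, so $xx'x\le x^\dagger$ and $xy=xx'xy\le x^\dagger y$. Thus $x^\dagger y=xy$, and $x^{-1}$ witnesses $x^\dagger\tr y$. The claim follows.

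By the mirror images of Cases 1 and 2, we now have $XY\le f$ iff $x\le\neg Y$ iff $x^\dagger\le\neg Y$. The element $X$ is adjacent to $x$ or to $x^\dagger$. The element $\neg Y$ is new, and it differs from $X$ because $r(\tilde y)\ne r(x)$. So these conditions are equivalent to $X\le\neg Y$.
\end{proof}

\begin{proposition}\label{prop:in}
The algebra $B$ is an involutive chain that extends $A$ and satisfies \textup{(C1)} and \textup{(C2)}. It fills every gap whose upper end is in $J$.
\end{proposition}
\begin{proof}
By the last two lemmas, $B$ is an involutive chain, and $A$ is a subalgebra of it. Since $J\subseteq Z$, each new element $X=\fl{x,i}$ satisfies $fX=\fl{fx,i}=Xf$ and $zX=X=Xz$. Finally, $h^\downarrow$ lies in the gap with upper end $h$.
\end{proof}

\begin{theorem}\label{thm:main}
An involutive chain embeds into a dense involutive chain if and only if it satisfies \textup{(C1)} and \textup{(C2)}.
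\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{thm:nec}. Conversely, the class of chains satisfying (C1) and (C2) is closed under unions of increasing families. By Lemma~\ref{lem:cover}, every upper end in such a chain belongs to $N$, $J^-$ or $J^+$. So Propositions~\ref{prop:out} and~\ref{prop:in} fill any given gap within the class, and Lemma~\ref{lem:iter} applies.
\end{proof}

\section{Remarks on standard completeness}\label{sec:logic}

Call an involutive chain \emph{standard} if its order is that of $[0,1]$ and $\neg x=1-x$.

\begin{corollary}\label{cor:std}
Let $A$ be a countable involutive chain with more than one element. Then $A$ embeds into a standard chain iff it satisfies \textup{(C1)} and \textup{(C2)}. If $A$ is commutative, then it has a complete embedding into a commutative standard chain.
\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{thm:nec}. For sufficiency, take a dense extension given by Theorem~\ref{thm:main}, or by Theorem~\ref{thm:comm} if $A$ is commutative. It has a countable subalgebra $D\supseteq A$ whose order is dense. If the embedding into the extension is complete, so are the embeddings into $D$ and into $\widehat D$. The chain $\widehat D$ is order-isomorphic to $[0,1]$, and every order-reversing involution of $[0,1]$ is conjugate to $x\mapsto1-x$.
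\end{proof}

A first-order structure over a bounded commutative involutive chain $A$ interprets predicates by $A$-valued functions, and the quantifiers by meets and joins. It is \emph{safe} if all the required meets and joins exist. A sentence \emph{holds} in it if its value is at least $t$. Let $\mathsf{IUL}\forall$ be the first-order extension of $\mathsf{IUL}$. By the general completeness theorem for semilinear logics \cite{CN}, a sentence $\varphi$ is derivable in $\mathsf{IUL}\forall$ from a theory $T$ iff $\varphi$ holds in every safe model of $T$ over such a chain.

\begin{theorem}
In a countable language, $\varphi$ is derivable from $T$ in $\mathsf{IUL}\forall$ if and only if $\varphi$ holds in every model of $T$ over a commutative standard chain.
\end{theorem}
\begin{proof}
Suppose that $\varphi$ is not derivable, and take a safe model of $T$ in which $\varphi$ fails. View it as a classical two-sorted structure, with one function symbol for the value of each formula. A countable elementary substructure is a safe countermodel over a countable chain. The complete embedding of Corollary~\ref{cor:std} preserves the bounds and the values of all formulas. It therefore yields a countermodel over a commutative standard chain. The converse is soundness.
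\end{proof}

The propositional fragment of this theorem is the statement asked for in \cite{MM} and addressed in \cite{W2}. Since embeddings preserve constants, the theorem also holds for every extension of the logic by variable-free axioms, such as $t\le f$ or $f\le t$.

\section{Conclusions and future steps}

The involutive chains that have dense extensions are described by two universal sentences in one variable. The first expresses the cyclicity of $o_L$ on a dense chain. The second has no counterpart among the known conditions for chains without involution, and Example~\ref{ex} shows that it is needed. For commutative chains, the conditions $(R_n)$ reduce the filling of a gap to a choice between two extensions, both of which preserve all joins and meets.

Two questions remain. We have not shown that the embeddings of Sections~\ref{sec:out} and~\ref{sec:in} can be made complete, and we do not know which non-commutative chains have complete embeddings into dense ones. We have also assumed throughout that there is a single, cyclic, negation. It would be natural to look for the analogue of Theorem~\ref{thm:main} for chains with distinct left and right negations.

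\end{document}
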